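\documentclass[a4paper,10pt]{article}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=1in]{geometry}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{remark}[theorem]{Remark}
\newtheorem{example}[theorem]{Example}
\renewcommand{\labelenumi}{(\roman{enumi})}
\newcommand{\Z}{\mathbb Z}
\newcommand{\F}{\mathbb F}
\newcommand{\T}{\mathcal T}
\newcommand{\cH}{\mathcal H}
\newcommand{\cN}{\mathcal N}
\newcommand{\cE}{\mathcal E}
\newcommand{\cC}{\mathcal C}
\newcommand{\tnu}{\widetilde\nu}
\newcommand{\Nis}{\mathrm{Nis}}
\newcommand{\can}{\mathrm{can}}
\newcommand{\Fil}{\mathrm{Fil}}
\DeclareMathOperator{\Spec}{Spec}
\DeclareMathOperator{\Pic}{Pic}
\DeclareMathOperator{\fib}{fib}
\DeclareMathOperator{\cone}{cone}

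\begin{document}
\title{The Gersten conjecture for $p$-adic \'etale Tate twists\\ in the case of bad reduction}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
We prove the Gersten conjecture for mod $p$ \'etale Tate twists in the Zariski topology for regular schemes of dimension at most $p+1$ in mixed characteristic whose reduced special fiber has strict normal crossings, and for all schemes smooth over these. The multiplicities of the special fiber are arbitrary. The same holds mod $p^r$ in the presence of $p^r$-th roots of unity, and can fail without them. For an arbitrary regular scheme in the same range which contains $\zeta_p$, we show that the Nisnevich version of the conjecture is equivalent to two conditions on the reduced special fiber alone. In particular it fails, for every $p$, for some semistable families which are not strictly semistable.
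\end{abstract}

\section{Introduction}
Let $X$ be a regular scheme and $\mathcal F$ a complex of \'etale sheaves on $X$. Filtering by codimension of support gives, for every $q$, a complex of Zariski or Nisnevich sheaves
\begin{equation}\label{cousin}
0\to \cH^q(\mathcal F)\to\bigoplus_{x\in X^{(0)}}i_{x*}H^q_x(X,\mathcal F)\to\bigoplus_{x\in X^{(1)}}i_{x*}H^{q+1}_x(X,\mathcal F)\to\cdots,
\end{equation}
where $\cH^q(\mathcal F)$ is the sheafification of $V\mapsto H^q_{\text{\'et}}(V,\mathcal F)$. The \emph{Gersten conjecture} for $\mathcal F$ asks that all these complexes be exact. It is modelled on Quillen's theorem in $K$-theory \cite{Qu}. For smooth varieties it was proved by Bloch-Ogus \cite{BO} for Tate twists prime to the characteristic and by Gros-Suwa \cite{GS} for logarithmic de Rham-Witt sheaves; see also \cite{CHK,Sh}.

Now let $A$ be a discrete valuation ring with fraction field $K$ of characteristic zero and arbitrary residue field of characteristic $p>0$. By a \emph{regular $A$-scheme} we mean a regular separated scheme $X$ which is flat and essentially of finite type over $A$. We write
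$$U\xrightarrow{j}X\xleftarrow{i}Y$$
for its generic fiber and its \emph{reduced} special fiber. We denote by $\T_r(n)$ the syntomic complex $\Z/p^r(n)$ of \cite{BMS,BL}. On semistable families it is Sato's $p$-adic \'etale Tate twist \cite{Sa,BM}.

For $X$ smooth over $A$, the Gersten conjecture with finite coefficients is due to Gillet-Levine and Geisser-Levine for $K$-theory \cite{GiL,GeL} and to Geisser for motivic cohomology \cite{Ge}. L\"uders \cite[Thm. 1.2]{Lu} proved it for $\T_r(n)$ in the Nisnevich topology, for $X$ smooth and $A$ henselian with perfect residue field. For bad reduction the closest result is due to Sakagaito \cite{Sak}. He treats $\T_1(n)$ on two-dimensional henselian local rings of semistable families with $\zeta_p\in A$, and proves a version with supports in $Y$ in degrees $\geq n+2$ in any dimension. On the other hand, Feld \cite{Fe} has shown that Gersten injectivity with finite coefficients fails for some ramified regular local rings. One therefore has to ask for which regular schemes the conjecture is true. Our first main result is the following.

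\begin{theorem}\label{A}(Thm. \ref{zariski})
Let $B$ be a regular $A$-scheme of dimension at most $p+1$ whose reduced special fiber is a strict normal crossing divisor, and let $X$ be smooth over $B$. Assume that $r=1$, or that $\mathcal O(X)$ contains a primitive $p^r$-th root of unity. Then for all $n\geq0$ the Gersten conjecture holds for $\T_r(n)$ on $X$, in the Zariski and in the Nisnevich topology.
\end{theorem}

The case $B=\Spec A$ is that of good reduction. Taking $B=\Spec A[x_1,\dots,x_m]/(x_1\cdots x_m-\pi)$, with $\pi$ a local parameter, covers all strictly semistable families, of any dimension, with at most $p+1$ components through each point. Taking $X=B$ covers, for every $p$, all regular threefolds with $Y$ a strict normal crossing divisor. The multiplicities may be divisible by $p$, and $X$ need not be log smooth. For $r>1$ the assumption on roots of unity, which is not needed in \cite{Lu}, cannot be dropped in this generality (Example \ref{roots}).

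Our second main result makes no assumption on $Y$. Let $\tnu^n_Y$ be the Nisnevich sheaf $\cH^{n+1}(\T_1(n))$ on $Y$; its stalk at $y$ is $H^1(k(y),\Omega^n_{\log})$. Consider the following conditions, which only involve the $\F_p$-scheme $Y$.
\begin{enumerate}
\item[\bf G] The Gersten conjecture holds for $G$-theory mod $p$ on $Y_{\Nis}$.
\item[\bf N] The sheaves $\tnu^n_Y$ are Cohen-Macaulay (Definition \ref{CM}).
\end{enumerate}

\begin{theorem}\label{B}(Thm. \ref{criterion})
Let $X$ be a regular $A$-scheme with $\zeta_p\in\mathcal O(X)$. If the Gersten conjecture holds on $X_{\Nis}$ for all $\T_1(n)$, $n\in\Z$, then $Y$ satisfies {\bf G} and {\bf N}. The converse holds if $X$ is smooth over a regular $A$-scheme of dimension at most $p+1$.
\end{theorem}

If $Y$ is a normal crossing divisor which need not be strict, the conditions say that at each point the Galois group permutes the branches through a group of order prime to $p$ (Corollary \ref{nc}). So the theorem of \cite{Lu} does not extend to all semistable families.

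The known proofs in the smooth case move supports along a smooth fibration in curves, which does not exist transversally to the singularities of $Y$. Instead we compare the motivic filtrations on the $K$-theory of a local ring of $X$ and of its generic fiber. Their difference is a filtration on the $G$-theory of $Y$, and Adams operations make the resulting spectral sequence degenerate. Using such a degeneration for large primes goes back to Thomason's work on absolute purity \cite{Th}. The relevance of the motivic cohomology of the generic fiber was observed in \cite{Sak}. The degrees $q>n$ are then handled by purity and by comparing different weights.

The bound $p+1$ is used only for this degeneration. We expect it to be unnecessary, but we do not prove this; see Remark \ref{bound}.

\section{$p$-adic \'etale Tate twists}
We write $\T(n)=\T_1(n)$, and $\T_r(n)(S)=R\Gamma(\Spec S,\T_r(n))$ for a ring $S$. The symbol $\Z/p^r(n)$ is from now on reserved for motivic complexes, and $H_M$ for their cohomology. We use the following properties.
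\begin{enumerate}
\item[\bf T1] The complexes $\T_r(n)$, $n\in\Z$, have products and commute with filtered colimits of rings. They are $\mu_{p^r}^{\otimes n}$ where $p$ is invertible and $W_r\Omega^n_{\log}[-n]$ on regular $\F_p$-schemes. One has $\T_r(1)=\fib(p^r\colon\mathbb G_m\to\mathbb G_m)$, and $\T_r(n)=j_!\mu_{p^r}^{\otimes n}$ for $n<0$ \cite[Sec. 8]{BL}, \cite[Sec. 8]{BMS}.
\item[\bf T2] If $S$ is $p$-henselian, then $\T_r(n)(S)\in D^{\leq n+1}$. If $(S,I)$ is any henselian pair, then $\T_r(n)(S,I):=\fib(\T_r(n)(S)\to\T_r(n)(S/I))$ lies in $D^{\leq n}$. For an $\F_p$-algebra $S$, the group $\tnu^n(S):=H^{n+1}(S,\T(n))$ is naturally a quotient of $\Omega^n_S$. See \cite[Sec. 5]{AMMN}; the contribution of $j_!\mu_{p^r}^{\otimes n}$ is covered by Gabber's affine base change theorem.
\item[\bf T3] If $X$ is regular and flat over $\Z$, the \'etale complex $\T_r(n)$, $n\geq 0$, lies in degrees $[0,n]$. The map $\T_r(n)\to Rj_*\mu_{p^r}^{\otimes n}$ is an isomorphism on cohomology sheaves in degrees $<n$. In degree $n$ it is injective, with image generated by symbols of units of $X$ \cite[Thm. 1.8]{BM}.
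\item[\bf T4] If $S$ is local and $p$-henselian with infinite residue field, then $H^n(S,\T(n))$ is generated by symbols \cite[Sec. 3]{LM}.
\item[\bf T5] Let $S_0\to S$ be a finite map of noetherian $p$-henselian rings which is an isomorphism outside $V(I)$. Then $\{\T(n)(S_0,I^a)\}_a\to\{\T(n)(S,I^aS)\}_a$ is a pro-isomorphism in each degree. This is a case of pro cdh descent \cite{Mo,Bo2}.
\item[\bf T6] The functor $\T(n)$ on rings is left Kan extended from smooth $\Z$-algebras \cite[Prop. 8.4.10]{BL}. On smooth $\Z$-schemes there is a natural multiplicative map $\Z/p^r(n)\to\T_r(n)$, compatible with symbols. It identifies the source with the truncation $\tau_{\leq n}$ of the target in the Zariski or Nisnevich topology \cite{Ge,Vo,BM,BEM}.
\end{enumerate}

\begin{lemma}\label{symbols}
Let $S$ be finite over a noetherian $p$-henselian local ring with infinite residue field. For $n\geq1$ the group $H^n(S,\T(n))$ is generated by symbols.
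\end{lemma}
\begin{proof}
Let $J$ be the Jacobson radical of $S$, and let $S_0\subset S$ be the sum of $J$ and the image of the local ring. Then $S_0$ is local and $S/J^a$ is a product of local rings, so {\bf T4} applies to both. Given a class and an integer $a$, we can therefore subtract symbols so that the class vanishes on $S/J^a$. For large $a$ it then comes from $S_0$, by {\bf T5}.
\end{proof}

\subsection{Purity}
For semistable families the next statement is due to Sato \cite[Thm. 4.4.7]{Sa}. We need it for all regular schemes. The reduction modulo $v_1$ in the proof is taken from \cite{BM}. The use of weights follows \cite{AMMN,AKN,Ta}.

\begin{theorem}\label{purity}
Let $R$ be a regular local ring of mixed characteristic $(0,p)$ with closed point $x$, residue field $\kappa$ and regular parameters $x_1,\dots,x_c$. Let $\mathrm{cl}\in H^{2c}_x(R,\T(c))$ be the product of the boundaries of the Kummer classes of the $x_\alpha$. For $n\in\Z$ we have $H^a_x(R,\T(n))=0$ if $a<n+c$, and there is an isomorphism
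$$K^M_{n-c}(\kappa)/p\xrightarrow{\cong}H^{n+c}_x(R,\T(n)),\qquad\{\bar u_1,\dots,\bar u_{n-c}\}\mapsto\{u_1,\dots,u_{n-c}\}\cup\mathrm{cl}\quad(u_\alpha\in R^\times).$$
\end{theorem}
\begin{proof}
For a functor $F$ on rings and a ring $S$ with chosen elements $y_1,\dots,y_c$, let $F_y(S)$ be the total fiber of the cube $I\mapsto F(S[1/\prod_{\alpha\in I}y_\alpha])$. For a Zariski sheaf this is cohomology with supports in $V(y)$. In $R$ we take $y_\alpha=x_\alpha$. The analogue of the theorem for $\kappa[y]=\kappa[y_1,\dots,y_c]$ is known by \cite[Sec. 3]{Sh} and the Bloch-Kato-Gabber theorem \cite{BK}. We deform $R$ to this ring.

\emph{Step 1: reduction modulo $v_1$.} Let $v_1\in H^0(\Z,\T(p-1))$ be the class of \cite[Sec. 2.2]{BM}. Put $m=n+p-1$ and $\cC=\cC^n=\cone(v_1\colon\T(n)\to\T(m))$. Inverting $v_1$ gives the \'etale cohomology of the generic fiber \cite[Thm. 5.1]{BM}. So if $p\in(y)$, then $\T(n)_y(S)[1]$ has an exhaustive filtration with graded pieces $\cC_y^{n+a(p-1)}(S)$, $a\geq0$. Hence
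\begin{equation}\label{modv}
\T(n)_y(S)\in D^{\geq n+c}\text{ for all }n\iff\cC^n_y(S)\in D^{\geq n+c-1}\text{ for all }n,
\end{equation}
and in that case $H^{n+c-1}\cC^n_y(S)=H^{n+c}\T(n)_y(S)$.

Let $\Delta$ denote absolute prismatic cohomology. Since $v_1$ acts invertibly on $j_!\mu_p^{\otimes*}$, we have $\cC=\fib(\varphi-\can\colon M\to M')$, where
$$M=\cone\bigl(\cN^{\geq n}\Delta\{n\}/p\xrightarrow{v_1}\cN^{\geq m}\Delta\{m\}/p\bigr),\qquad M'=\cone\bigl(\Delta\{n\}/p\xrightarrow{v_1}\Delta\{m\}/p\bigr).$$
As $v_1$ generates the twisted Hodge-Tate ideal mod $p$, we have $M'=\overline\Delta\{m\}/p$. The cone of $\can$ is a finite extension of shifts of the $\cN^a\Delta/p$. By the Hodge-Tate comparison and the description of $\cN^a\Delta$ in \cite[Sec. 4.7, 5.5]{BL}, both $M(S)$ and $M'(S)$ are therefore built functorially from the complexes $\wedge^aL_{S/\Z}/p$ by shifts, extensions and filtered colimits. We call these complexes the \emph{pieces}.

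\emph{Step 2: weights.} If $S$ is a $\Z[t^{1/p^\infty}]$-algebra, Teichm\"uller lifts make $M(S)$ and $M'(S)$ into $\F_p[t^{1/p^\infty}]$-modules. We normalise the lift $[t]$ so that it maps to $t$ in $\cN^0\Delta_S=S$. It then acts by $t$ on the Nygaard pieces and by $t^{1/p}$ on the Hodge-Tate pieces. The map $\can$ is linear and $\varphi$ is Frobenius-semilinear. Moreover $M$ and $M'$ commute with the derived specialisations $t^{1/p^\infty}\mapsto0$ and $t^{1/p^\infty}\mapsto1$. Indeed this holds for the pieces, because $L_{\Z[t^{1/p^\infty}]/\Z}/p=0$. For the same reason
$$M(S[s^{\pm1/p^\infty}])=\bigoplus_{w\in\Z[1/p]}M(S)[s]^w,$$
and likewise for $M'$. Thus a $\Z[1/p]$-grading on $S$, viewed as a coaction $S\to S[s^{\pm1/p^\infty}]$, induces weight gradings on $M(S)$ and $M'(S)$. The map $\can$ preserves weights and $\varphi$ multiplies them by $p$. Internal degree $w$ corresponds to weight $w$ on a Nygaard piece and to weight $pw$ on a Hodge-Tate piece.

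We apply this to the extended Rees algebra and its root extension
$$D_0=R[t,y_1,\dots,y_c]/(ty_\alpha-x_\alpha),\qquad D=D_0\otimes_{\Z[t]}\Z[t^{1/p^\infty}],$$
with $\deg y_\alpha=1$ and $\deg t=-1$. The specialisations of $D$ at $0$ and $1$ are $\kappa[y]$ and $R$. Put $W=M_y(D)$ and $\overline W=M_y(\kappa[y])$, and define $W',\overline W{}'$ using $M'$. We claim that
\begin{equation}\label{weights}
[t]^{\lceil w\rceil-w}\colon W_{\lceil w\rceil}\xrightarrow{\simeq}W_w\ \text{ for all }w,\qquad W_w=0\ \text{ for }w>0,
\end{equation}
and likewise for $W'$. It suffices to check this on the pieces. They are obtained by base change from the $\Z$-graded $\F_p[t]$-complexes $R\Gamma_y(\wedge^aL_{D_0/\Z[t]}/p)$, which gives the first assertion. For the second, $\wedge^aL_{D_0/\Z[t]}$ is filtered by the complexes $\wedge^{a-b}L_{R/\Z}\otimes_R\wedge^bL_{D_0/R[t]}$. The complex $L_{D_0/R[t]}$ has $c$ generators $dy_\alpha$ of degree $1$ and $c$ relations of degree $0$. So its exterior powers are finite complexes of free modules with generators of degree $\leq c$. Finally, $R\Gamma_y(D_0)$ lives in internal degrees $\leq-c$, being a shifted Koszul complex on $H^c_y(R[t,y])$ for elements of degree $0$. This proves \eqref{weights}. The two specialisations now read
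$$\cone(W_{w+1}\to W_w)=\overline W_w\quad(w\in\Z),\qquad\varinjlim_{w\to-\infty}W_w=M_y(R),$$
and $\overline W_w=0$ for $w\notin\Z$. The same holds for $W'$.

\emph{Step 3: the comparison.} For integers $v\leq0$ put
$$\Gamma_v=\fib\bigl(\varphi-[t]^{v/p-v}\can\colon W_{v/p}\to W'_v\bigr).$$
The pair $([t]^{1/p},[t])$ defines maps $\Gamma_{v+1}\to\Gamma_v$ with colimit $\cC_y(R)$. The complex $\Gamma_0$ is the weight zero summand of $\cC_y(D)$. By \eqref{weights} it maps isomorphically to the weight zero summand of $\cC_y(\kappa[y])$.

For $v<0$ we have $\lceil v/p\rceil\geq v+1$, so the term involving $\can$ induces the zero map on the cones of the transition maps. Hence $\cone(\Gamma_{v+1}\to\Gamma_v)=\fib(\varphi\colon\overline W_{v/p}\to\overline W{}'_v)$. This is a direct summand of $\cone(v_1\colon\Phi(n)/p\to\Phi(m)/p)$, where
$$\Phi(n)=\fib\bigl(\varphi\colon\cN^{\geq n}\Delta\{n\}\to\Delta\{n\}\bigr)_y(\kappa[y]).$$
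Filter the source by the Nygaard filtration and the target $p$-adically. By \cite[Sec. 8.1]{BMS} this gives a complete filtration on $\Phi(n)$ with graded pieces $R\Gamma_y(\tau_{>n+a}\Omega^\bullet_{\kappa[y]/\F_p})[-1]$, $a\geq0$. By the Cartier isomorphism the cohomology sheaves of $\Omega^\bullet$ are free modules, so $\Phi(n)\in D^{\geq n+c+2}$. It follows that
\begin{equation}\label{compare}
\cone(\Gamma_0\to\cC_y(R))\in D^{\geq n+c}.
\end{equation}

\emph{Step 4: conclusion.} The ring $\kappa[y]$ satisfies the conditions \eqref{modv}. So $\Gamma_0\in D^{\geq n+c-1}$, and by \eqref{compare} $R$ satisfies them too. This proves the vanishing for all $R$. The rings $D$ and $D[s^{\pm1/p^\infty}]$ are filtered colimits of regular rings, flat over $\Z$, in which $V(y)$ has codimension $c$ and lies in $V(p)$. By the coniveau spectral sequence they also satisfy \eqref{modv}.

Thus $H^{n+c-1}\Gamma_0$ is a summand of $H^{n+c}_y(D,\T(n))$ which contains all classes invariant under the coaction. It maps bijectively to $H^{n+c}_x(R,\T(n))$ and injectively to $H^{n+c}_y(\kappa[y],\T(n))=K^M_{n-c}(\kappa)/p$. Consider the classes $\{u_1,\dots,u_{n-c}\}\cup\mathrm{cl}$ on $D$, with $u_\alpha\in R^\times$ and $\mathrm{cl}$ formed from the $y_\alpha$. They are invariant, because $\mathrm{cl}$ does not change when $y_\alpha$ is multiplied by a unit. Their images generate $K^M_{n-c}(\kappa)/p$. So both maps are bijective, and the resulting isomorphism is the stated one.
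\end{proof}

By the coniveau spectral sequence we get in particular an injection
\begin{equation}\label{generic}
H^{n+1}_Y(X,\T(n))\hookrightarrow\bigoplus_{y\in Y^{(0)}}H^{n+1}_y(X,\T(n)).
\end{equation}

\section{General reductions for the Gersten conjecture}
From now on we regard $\T_r(n)$ as a complex of Nisnevich sheaves, by derived pushforward. Truncations and sheaf cohomology refer to the Nisnevich topology unless we say otherwise, and we put $\cH^q(n)=\cH^q(\T(n))$. Recall that the local cohomology of a Nisnevich sheaf at a point of codimension $c$ vanishes above degree $c$.

\begin{definition}\label{CM}
A Nisnevich sheaf $\mathcal M$ on a scheme $Z$ is \emph{Cohen-Macaulay} if $H^a_z(Z',\mathcal M)=0$ for every \'etale $Z'\to Z$, every $z\in Z'$ and every $a\neq\dim\mathcal O_{Z',z}$.
\end{definition}

The following lemma is standard (cf. \cite{CHK}).

\begin{lemma}\label{CMlemma}
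Let $Z$ be $X$ or $Y$, and let $\mathcal F$ be a Nisnevich sheaf of complexes or spectra on $Z$. The Gersten conjecture holds for $\mathcal F$ on $Z_{\Nis}$ if and only if all $\cH^q(\mathcal F)$ are Cohen-Macaulay. In that case $H^{q+c}_z(\mathcal F)=H^c_z(\cH^q(\mathcal F))$ for $z$ of codimension $c$. If moreover $R\Gamma(Z,\tau_{\leq q}\mathcal F)\in D^{\leq q}$ for all $q$, then the complexes
\begin{equation}\label{global}
0\to H^q(Z,\mathcal F)\to\bigoplus_{z\in Z^{(0)}}H^q_z(Z,\mathcal F)\to\bigoplus_{z\in Z^{(1)}}H^{q+1}_z(Z,\mathcal F)\to\cdots
\end{equation}
are exact.
\end{lemma}
\begin{proof}
A sheaf pushed forward from a point $z$ is acyclic and has no local cohomology at points not lying over $z$. So a sheaf resolved by \eqref{cousin} is Cohen-Macaulay. Conversely, if all $\cH^q(\mathcal F)$ are Cohen-Macaulay, the spectral sequence $H^a_z(\cH^q(\mathcal F))\Rightarrow H^{a+q}_z(\mathcal F)$ identifies \eqref{cousin} with the Cousin complex of the sheaf $\cH^q(\mathcal F)$. This is exact, since the coniveau spectral sequence of that sheaf has one row. The last hypothesis is equivalent to the acyclicity of all $\cH^q(\mathcal F)$ on $Z$, and then \eqref{global} is obtained by taking global sections.
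\end{proof}

\begin{lemma}\label{trace}
Let $g\colon X'\to X$ be a finite flat morphism of regular $A$-schemes which is \'etale over $U$ and has degree prime to $p$. Then the complexes \eqref{global} for $\T(n)$, $n\geq0$, on $X$ are direct summands of those on $X'$.
\end{lemma}
\begin{proof}
In this proof we use the \'etale topology. By {\bf T3}, $\T(n)$ is the fiber of a map $\tau_{\leq n}Rj_*\mu_p^{\otimes n}\to\mathcal Q[-n]$, where $\mathcal Q$ is a subsheaf of $i_*R^{n+1}i^!\T(n)$. By \eqref{generic}, a section of $R^nj_*\mu_p^{\otimes n}$ dies in $\mathcal Q$ if and only if it does so at the generic points of $Y$. By {\bf T3} and \cite{BK} this means that its tame symbols there vanish. Tame symbols commute with norms, so the trace on the generic fiber lifts to $g_*\T(n)\to\T(n)$. Its composite with pullback is $\deg g$ on cohomology sheaves. Hence $\T(n)$ is a summand of $g_*\T(n)$, and $g$ preserves codimensions.
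\end{proof}

Let $\mathcal G_m$ be the Nisnevich sheaf on $Y$ associated with $G_m(-;\Z/p)$. By Lemma \ref{CMlemma}, condition {\bf G} says that all $\mathcal G_m$ are Cohen-Macaulay. Equivalently, Quillen's complexes
\begin{equation}\label{quillen}
\bigoplus_{y\in Y^{(0)}}K_m(k(y);\Z/p)\to\bigoplus_{y\in Y^{(1)}}K_{m-1}(k(y);\Z/p)\to\cdots
\end{equation}
are Nisnevich locally exact in positive degrees. Here $K_m(k(y);\Z/p)=K_m^M(k(y))/p$ by \cite{GeL}. The next lemma uses the usual induction on components, as in \cite{Sak}.

\begin{lemma}\label{snc}
Assume that $Y$ is a strict normal crossing divisor.
\begin{enumerate}
\item If $Y$ is semilocal, the complexes \eqref{quillen} are exact in positive degrees.
\item $Y$ satisfies {\bf G} and {\bf N}.
\item If $Y$ is finite over a noetherian local $\F_p$-algebra with infinite residue field and $q\geq1$, then $\tnu^q(\mathcal O(Y))\to R\Gamma(Y,\tnu^q_Y)$ is an equivalence.
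\end{enumerate}
\end{lemma}
\begin{proof}
For regular $Y$ all three statements follow from the Gersten conjecture in characteristic $p$ \cite{Qu,GS,CHK,Sh}. In general let $Y=Y_1\cup\dots\cup Y_m$ with regular $Y_\alpha$, and put $Y'=Y_2\cup\dots\cup Y_m$ and $Y''=Y_1\cap Y'$. Then $Y''$ is a strict normal crossing divisor on $Y_1$, and by induction on $m$ the statements hold for $Y'$ and $Y''$.

(i) Write $A^s$ for the cohomology of \eqref{quillen}, summed over all weights. The closed cover gives an exact sequence $A^s(Y_1)\oplus A^s(Y')\to A^s(Y)\to A^s(Y'')$, so $A^s(Y)=0$ for $s>0$.

(ii) Condition {\bf G} follows from (i). By {\bf T2} the stalks of $\tnu^q$ depend only on the residue fields, so
\begin{equation}\label{MV}
0\to\tnu^q_Y\to\tnu^q_{Y_1}\oplus\tnu^q_{Y'}\to\tnu^q_{Y''}\to0
\end{equation}
is exact. Since $Y''$ has codimension one in $Y$, this gives {\bf N}.

(iii) It suffices to show that \eqref{MV} remains exact for the groups $\tnu^q(\mathcal O(-))$. Let $S$ be a quotient of $\mathcal O(Y)$ and $I\subset S$ an ideal. Units of $S/I$ lift to $S$, so $\T(q)(S)\to\T(q)(S/I^a)$ is onto in degree $q$ by Lemma \ref{symbols}. With {\bf T2} this gives exact sequences
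$$0\to H^{q+1}\T(q)(S,I^a)\to\tnu^q(S)\to\tnu^q(S/I)\to0$$
for all $a\geq1$. By {\bf T5} the kernels for the pairs $(Y,Y')$ and $(Y_1,Y'')$ agree, which is the required exactness.
\end{proof}

\section{Motivic cohomology of the generic fiber}
In this section $R$ is a semilocal ring with $p$ in its Jacobson radical, $X=\Spec R$ and $U=\Spec R[1/p]$. We begin with Quillen's trick, in the relative form of Gillet-Levine \cite{GiL}.

\begin{lemma}\label{moving}
Let $B$ be a semilocal regular $A$-scheme of dimension at most $b$. Assume that $X$ is essentially smooth over $B$ and that closed points map to closed points. Then $H^{n+s}_M(U,\Z/p(n))=0$ for $s\geq b$.
\end{lemma}
\begin{proof}
By the coniveau spectral sequence it suffices to show that Rost's groups $A^s(U,M)$ vanish for $s\geq b$ and every cycle module $M$ over $K$ \cite{Ro}. Let $\alpha$ be a cycle of codimension $s$. We may assume that $X$ is the semilocalisation of a smooth affine $B$-scheme $\mathcal X$ of pure relative dimension $e$, and that $\alpha$ is a cycle on $\mathcal X_K$. Let $Z\subset\mathcal X$ be the closure of its support. The points of $Z$ of characteristic $p$ have codimension $>b$. So $Z$ contains no component of the fibers of $\mathcal X\to B$ through the closed points of $X$. If $e=0$ we are done.

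If $e>0$, apply \cite[\S7, Lem. 5.12]{Qu} to these fibers and lift the coordinates. After shrinking $\mathcal X$ we get a smooth map $\mathcal X\to\mathbb A^{e-1}_B$ which is quasi-finite on $Z$. Choose an open immersion $Z\subset\overline Z$ with $\overline Z$ finite over $\mathbb A^{e-1}_B$. The scheme $T=\overline Z\times_{\mathbb A^{e-1}_B}X$ is finite over $X$, hence semilocal. The diagonal $\delta\colon Z\cap X\to T$ is a closed immersion. It is a Cartier divisor, being locally a section of a smooth curve over $Z$, and it is disjoint from the preimage $T_\infty$ of $\overline Z\setminus Z$. So it has an equation $f$ with $f=1$ on $T_\infty$.

View $\alpha$ as a chain on $\overline Z_K$ and let $\alpha'$ be its pullback to $T_K$. Then $d\alpha'$ is supported on $T_\infty$, so $\{f\}\cdot d\alpha'=0$ and $d(\{f\}\cdot\alpha')=\pm\delta_*\alpha$ by \cite[Sec. 4]{Ro}. Pushing forward to $U$ shows that $\alpha$ is a boundary.
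\end{proof}

On smooth $\Z$-algebras, $K$-theory has a multiplicative motivic filtration $\Fil^nK$, $n\geq0$, with graded pieces $\Z(n)[2n]$. After inverting $\ell$, the Adams operation $\psi^\ell$ acts on it, by $\ell^n$ on the $n$-th graded piece \cite{BEM,Bo1}. Following \cite{EM,Bo1}, we extend $\Fil^nK$ and $\Z(n)$ to all rings by left Kan extension. Then $\Fil^0K$ is connective $K$-theory. By Popescu's theorem we recover the usual filtration on regular $\mathbb Q$-algebras. For local rings the next lemma is in \cite{Bo1,Bo2}, and we follow the argument given there.

\begin{lemma}\label{lisse}
We have $\Z/p(n)(R)\simeq\tau_{\leq n}(\T(n)(R))$, and $\Fil^nK(R)/p$ is $n$-connective.
\end{lemma}
\begin{proof}
First let $R$ be essentially smooth over $\Z_{(p)}$. By {\bf T6} we have to show that $H^a_M(R,\Z/p(n))=0$ for $a>n$. This vanishing holds for $R/p$, and for $R[1/p]$ by Lemma \ref{moving}. By localisation \cite{Le} it remains to see that
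$$H^n_M(R[1/p],\Z/p(n))\to H^{n-1}_M(R/p,\Z/p(n-1))$$
is onto. By a norm argument we may replace $\Z_{(p)}$ by a union of finite \'etale local extensions of degree prime to $p$, with infinite residue field. Then the group on each component $V(f)$ of $\Spec R/p$ is generated by symbols \cite{EVMS}, and these are residues of symbols $\{f,u_1,\dots,u_{n-1}\}$.

In general, left Kan extensions are computed by a simplicial resolution $P_\bullet\to R$ with $P_a$ ind-smooth over $\Z$ and $P_a\to R$ a henselian surjection \cite[Sec. 3.2]{EM}. Each $P_a$ is a filtered colimit of rings of the first kind, which gives the connectivity. By {\bf T6} we have $|\T(n)(P_\bullet)|=\T(n)(R)$, and by {\bf T2} we have $\tau_{>n}(\T(n)(P_a))=\tau_{>n}(\T(n)(R))$ for all $a$. Hence $|\tau_{\leq n}(\T(n)(P_\bullet))|=\tau_{\leq n}(\T(n)(R))$.
\end{proof}

Now let $R$ be regular and flat over $\Z$. We put
$$C^n(R)=\cone\bigl(\Fil^nK(R)\to\Fil^nK(R[1/p])\bigr)/p,\qquad Q^n(R)=H^n_{\text{\'et}}(U,\mu_p^{\otimes n})/H^n(R,\T(n)).$$
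By localisation $\pi_mC^0(R)=G_{m-1}(Y;\Z/p)$. By Lemma \ref{lisse}, {\bf T3} and {\bf T6},
$$E^{n,s}:=\pi_{n-s}\,\mathrm{gr}^nC(R)=\begin{cases}0&s<0,\\ Q^n(R)&s=0,\\ H^{n+s}_M(U,\Z/p(n))&s>0.\end{cases}$$
Since $C^n(R)$ is $(n-\dim R)$-connective, we get a convergent spectral sequence
\begin{equation}\label{ss}
E^{n,s}\Longrightarrow G_{n-s-1}(Y;\Z/p),
\end{equation}
with differentials from $(n,s)$ to $(n+t,s+t+1)$ for $t\geq1$. It has a natural edge map
$$e\colon G_{n-1}(Y;\Z/p)\to Q^n(R).$$
This map is bijective if the rows $s>0$ vanish, for example if $R$ is a discrete valuation ring.

\begin{proposition}\label{vanishing}
Let $R$ be as in Lemma \ref{moving} with $b=p+1$, or the henselisation of such a local ring. Assume that the complexes \eqref{quillen} for $Y=(\Spec R/p)_{\rm red}$ are exact in positive degrees. Then $e$ is bijective and $H^a_M(U,\Z/p(n))=0$ for all $a>n$.
\end{proposition}
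\begin{proof}
Consider the commutative square
$$\begin{array}{ccc}
G_{n-1}(Y;\Z/p)&\xrightarrow{\ e\ }&Q^n(R)\\
\downarrow&&\downarrow\\
\bigoplus_{y\in Y^{(0)}}K_{n-1}(k(y);\Z/p)&\xrightarrow{\ \cong\ }&\bigoplus_{y\in Y^{(0)}}Q^n(R_y).
\end{array}$$
By assumption the left map identifies $G_{n-1}(Y;\Z/p)$ with the cycles of degree zero in \eqref{quillen}. So $e$ is injective. The right map is injective by \eqref{generic}, since $Q^n(R)\subset H^{n+1}_Y(X,\T(n))$.

Let $\alpha\in H^n_{\text{\'et}}(U,\mu_p^{\otimes n})=H^n_M(U,\Z/p(n))$. For every $z\in U$ we have $H^n_M(R_z,\Z/p(n))=\pi_n(\Fil^nK(R_z)/p)$. Hence $\alpha$ defines an element $\tilde\alpha\in K_n(\operatorname{Frac}R;\Z/p)$ which extends over every point of $U$. All its residues therefore lie at the generic points of $Y$. Since Quillen's complex for $X$ is a complex, they form a cycle in \eqref{quillen}. By construction this cycle and $\alpha$ have the same image in $\bigoplus Q^n(R_y)$. So $e$ is surjective, and all differentials leaving the row $s=0$ vanish.

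Let $\ell$ be a primitive root mod $p$. The differentials commute with $\psi^\ell$, which acts on $E^{n,s}$ by $\ell^n$. So they vanish unless $p-1$ divides $t$, and a nonzero differential raises $s$ by at least $p$. By Lemma \ref{moving}, which passes to filtered colimits, $E^{n,s}=0$ for $s>p$. Thus the differentials leaving the rows $s\geq1$ vanish too, and \eqref{ss} degenerates. The groups $E^{n,s}$ with $s\geq1$ are then the graded pieces of the kernels of the maps $e$, which are zero.
\end{proof}

\section{Proof of the Gersten conjecture}
Besides {\bf G} and {\bf N} we consider the following condition.
\begin{enumerate}
\item[\bf V] For every henselian local ring $R$ of an \'etale $X$-scheme at a point of characteristic $p$, and all $a>n$, we have $H^a_M(R[1/p],\Z/p(n))=0$.
\end{enumerate}

\begin{theorem}\label{criterion}
Let $X$ be a regular $A$-scheme with $\zeta_p\in\mathcal O(X)$.
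\begin{enumerate}
\item The Gersten conjecture holds on $X_{\Nis}$ for all $\T(n)$, $n\in\Z$, if and only if {\bf G}, {\bf N} and {\bf V} hold. The conjecture for $n\geq0$ already implies {\bf G} and {\bf V}.
\item If $X$ is essentially smooth over a regular $A$-scheme of dimension at most $p+1$, then {\bf G} implies {\bf V}.
\end{enumerate}
\end{theorem}
\begin{proof}
Part (ii) is Proposition \ref{vanishing}. For (i) we use Lemma \ref{CMlemma}. Over $U$ the conjecture holds by \cite{BO}. In what follows, $x$ is a point of characteristic $p$ and codimension $c$ on an \'etale $X$-scheme.

Using $\zeta_p$, we identify all $\T(n)|_U$ with a single Nisnevich complex $\cE$, with cohomology sheaves $\cE^q$. By {\bf T6}, $\Z/p(q)|_U=\tau_{\leq q}\cE$. So {\bf V} is equivalent to the vanishing of $R^sj_*\cE^q$ for all $s>0$ and all $q$. If {\bf V} holds, then the cohomology sheaves of $Rj_*\cE$ are the $j_*\cE^q$, and the edge maps $e$ are bijective on stalks. By {\bf T3} we then have
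\begin{equation}\label{low}
\cH^q(n)=Rj_*\cE^q\quad(q<n),\qquad0\to\cH^n(n)\to Rj_*\cE^n\to i_*\mathcal G_{n-1}\to0.
\end{equation}
Since $R\Gamma_xRj_*=0$, the sheaves $\cH^q(n)$ with $q<n$ then have no local cohomology at $x$, and $\cH^n(n)$ is Cohen-Macaulay on $X$ if and only if $\mathcal G_{n-1}$ is so on $Y$.

Without any assumption, {\bf T2} gives
\begin{equation}\label{high}
\tau_{>q}\T(n)=j_!\tau_{>q}\cE\quad(q>n),\qquad j_!\tau_{>n}\cE\to\tau_{>n}\T(n)\to i_*\tnu^n_Y[-n-1],
\end{equation}
the second sequence being a distinguished triangle.

\emph{The conditions are necessary.} Assume the conjecture for $n\geq0$. For $q<n$, Lemma \ref{CMlemma} and Theorem \ref{purity} show that $R\Gamma_x\cH^q(n)=0$ for all $x$. Hence $Ri^!\cH^q(n)=0$, so $Rj_*\cE^q=\cH^q(n)$ is a sheaf. This is {\bf V}, and {\bf G} follows from \eqref{low}. By \eqref{high} there is an exact sequence
$$0\to\cH^{n+1}(n-1)\to\cH^{n+1}(n)\to i_*\tnu^n_Y\to0.$$
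If the first two sheaves are Cohen-Macaulay, then $H^a_x(\tnu^n_Y)=0$ for $a<c-1$. This is {\bf N}.

\emph{The conditions are sufficient.} By \eqref{low} the sheaves $\cH^q(n)$ with $q\leq n$ are Cohen-Macaulay, and $R\Gamma_x\tau_{\leq n}\T(n)=H^c_x(\cH^n(n))[-n-c]$. We claim that the map
$$\iota\colon H^c_x(\cH^n(n))\to H^{n+c}_x(\T(n))$$
is bijective. For $n<0$ both sides vanish, so let $n\geq0$.

Let $\mathcal K^n$ and $C^n$ be the sheafifications of $\Fil^nK/p$ and of $R\mapsto C^n(R)$. The sheaf $\mathcal K^n$ is $n$-connective with $\pi_n\mathcal K^n=\cH^n(n)$. So we get a map
$$\theta\colon H^c_x(\cH^n(n))=\pi_{n-c}R\Gamma_x\mathcal K^n\to\pi_{n-c}R\Gamma_x\mathcal K^0=K_{n-c}(k(x);\Z/p)=K^M_{n-c}(k(x))/p.$$
We have $R\Gamma_x\mathcal K^n=R\Gamma_xC^n[-1]$. By {\bf V}, $C^n$ is the $n$-connective cover of $C^0$. By {\bf G}, the homotopy sheaves of $C^0$ have local cohomology at $x$ only in degree $c-1$. Hence $\theta$ is bijective.

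Let $x_1,\dots,x_c$ be regular parameters at $x$ and $u_1,\dots,u_{n-c}$ units. In the multiplicative filtration we can form the product of $\{u_1,\dots,u_{n-c}\}$ with the boundaries of the classes $x_\alpha\in\pi_1\Fil^1K$. The product of these boundaries is, up to sign, the Koszul class of $k(x)$. So $\theta$ sends the whole product to $\pm\{\bar u_1,\dots,\bar u_{n-c}\}$, while $\iota$ sends it to $\pm\{u_1,\dots,u_{n-c}\}\cup\mathrm{cl}$. Thus $\iota\theta^{-1}$ is, up to sign, the isomorphism of Theorem \ref{purity}. This proves the claim.

The claim and Theorem \ref{purity} give $R\Gamma_x\tau_{>n}\T(n)\in D^{>n+c}$ for all $n$. By {\bf N}, the complex $R\Gamma_x\tnu^n_Y[-n-1]$ is concentrated in degree $n+c$. The triangle in \eqref{high} therefore gives $R\Gamma_xj_!\tau_{>n}\cE\in D^{>n+c}$ for all $n$. Applying this in weight $q$ and using the first formula in \eqref{high}, we obtain
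$$R\Gamma_x\tau_{>q}\T(n)\in D^{>q+c}\qquad\text{for all }q\geq n.$$
For $q>n$ the complex $\cH^q(n)[-q]$ is the fiber of $\tau_{>q-1}\T(n)\to\tau_{>q}\T(n)$. So $R\Gamma_x\cH^q(n)\in D^{\geq c}$, and $\cH^q(n)$ is Cohen-Macaulay.
\end{proof}

\begin{lemma}\label{bockstein}
If {\bf V} holds and $\zeta_{p^r}\in\mathcal O(X)$, then $\cH^q(\T_r(n))$ is an iterated extension of copies of $\cH^q(n)$.
\end{lemma}
\begin{proof}
By induction on $r$ it suffices to show that the Bockstein maps $\cH^q(n)\to\cH^{q+1}(\T_{r-1}(n))$ vanish on each henselian local ring $R$. In residue characteristic zero this is the norm residue theorem \cite{Vo}. Let the residue characteristic be $p$. For $q<n$ we have $H^q(R,\T_r(n))\cong H^q_M(R[1/p],\Z/p^r(q))$, which surjects onto the corresponding group for $r=1$ by {\bf V}. For $q\geq n$ the target of the Bockstein map is that of the residue field, by {\bf T2}. There the map vanishes by the Bloch-Kato-Gabber theorem.
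\end{proof}

\begin{theorem}\label{zariski}
Let $B$ be a regular $A$-scheme of dimension at most $p+1$ whose reduced special fiber is a strict normal crossing divisor. Let $R$ be a local ring of a smooth $B$-scheme. Assume that $r=1$ or that $\zeta_{p^r}\in R$. Then for all $n\geq0$ and all $q$ the complex
$$0\to H^q(R,\T_r(n))\to\bigoplus_{x\in X^{(0)}}H^q_x(X,\T_r(n))\to\bigoplus_{x\in X^{(1)}}H^{q+1}_x(X,\T_r(n))\to\cdots$$
is exact, where $X=\Spec R$.
\end{theorem}
Applied to all \'etale neighbourhoods, this gives both statements of Theorem \ref{A}.
\begin{proof}
By \cite{BO} we may assume that $R$ has residue characteristic $p$, and we localise $B$ at the image of the closed point. If the residue field of $R$ is finite, we replace $A$ by the union of a tower of finite \'etale local extensions of $\ell$-power degree, for a large prime $\ell$. By a norm argument we may thus assume that this field is infinite.

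Next we reduce to the case $\zeta_p\in R$, which is only needed for $r=1$. On $B$ write $p=u\prod x_\alpha^{a_\alpha}$, with $u$ a unit, $a_\alpha>0$ and the $x_\alpha$ part of a regular system of parameters. Adjoining $(p-1)$-th roots of the $x_\alpha$ and of $-u$ gives a finite flat regular cover on which $-p$ has a $(p-1)$-th root. Since $\mathbb Q_p((-p)^{1/(p-1)})=\mathbb Q_p(\zeta_p)$, a further finite \'etale cover $B'$ of degree $p-1$ contains $\zeta_p$. The map $B'\to B$ has degree prime to $p$ and is \'etale on the generic fiber, and the reduced special fiber of $B'$ has strict normal crossings. By Lemma \ref{trace} we may replace $X$ by $X\times_BB'$. So from now on $R$ is semilocal, contains $\zeta_{p^r}$, and is finite over a local ring with infinite residue field.

By Lemma \ref{snc} and Theorem \ref{criterion}, condition {\bf V} holds and the sheaves $\cH^q(n)$ are Cohen-Macaulay. Being Cohen-Macaulay and being acyclic are both stable under extensions. By Lemmas \ref{CMlemma} and \ref{bockstein} it therefore remains to show that
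\begin{equation}\label{goal}
R\Gamma(X,\tau_{\leq q}\T(n))\in D^{\leq q}.
\end{equation}
By Lemma \ref{snc}(i), Proposition \ref{vanishing} applies to $R$ itself.

For $q<n$, the complex in \eqref{goal} is $R\Gamma(U,\Z/p(q))$ by \eqref{low}, and Proposition \ref{vanishing} gives the claim.

For $q=n$, it is the fiber of $R\Gamma(U,\Z/p(n))\to R\Gamma(Y,\mathcal G_{n-1})[-n]$. The source lies in $D^{\leq n}$. By Lemma \ref{snc}(i) and (ii) the target is $G_{n-1}(Y;\Z/p)[-n]$. In degree $n$ the map is the surjection onto $Q^n(R)$ followed by $e^{-1}$. This proves \eqref{goal}, and hence
\begin{equation}\label{diag}
R\Gamma(X,\tau_{\leq n}\T(n))=\tau_{\leq n}(\T(n)(R)).
\end{equation}

Finally let $q>n$, so that $q\geq1$. Let $R^h$ be the henselisation of $R$ along $p$. By Gabber's affine base change theorem, $R\Gamma(Y,i^*\T(m))=\T(m)(R^h)$ for all $m$. Consider the triangles
$$R\Gamma(X,j_!\tau_{\leq q}\cE)\to R\Gamma(X,\tau_{\leq q}\T(m))\to R\Gamma(Y,i^*\tau_{\leq q}\T(m)),$$
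whose first term does not depend on $m$.

Take $m=q$. The third term is the fiber of $\T(q)(R^h)\to R\Gamma(Y,\tnu^q_Y)[-q-1]$, which is $\tau_{\leq q}(\T(q)(R^h))$ by {\bf T2} and Lemma \ref{snc}(iii). The second term is $\tau_{\leq q}(\T(q)(R))$ by \eqref{diag}. The map between them is onto in degree $q$. Indeed, the target is generated by symbols by Lemma \ref{symbols}, and every unit of $R^h$ is a unit of $R$ times a $p$-th power, since $1+p^3R^h$ consists of $p$-th powers. So the first term lies in $D^{\leq q}$.

Now take $m=n$. The third term is $\T(n)(R^h)\in D^{\leq n+1}\subset D^{\leq q}$. This proves \eqref{goal}.
\end{proof}

\begin{remark}\label{bound}
Let $R$ be a semilocal regular $A$-algebra for which \eqref{quillen} is exact in positive degrees. By localisation \cite{Le} and \cite{GeL}, the conclusion of Proposition \ref{vanishing} holds as soon as the mod $p$ higher Chow groups of $R$ vanish in degrees above the weight. This vanishing is expected in all dimensions, and it would remove the bound $p+1$ from Theorems \ref{A} and \ref{B}. For ordinary Chow groups it is the Claborn-Fossum conjecture, which Chen-Ding \cite{CD} deduce from an announced resolution of singularities. None of our results uses resolution of singularities.
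\end{remark}

\section{Counterexamples}
If $Y$ is a normal crossing divisor and $x\in Y$, let $\Gamma_x$ be the group of permutations which the absolute Galois group of $k(x)$ induces on the geometric branches of $Y$ at $x$.

\begin{corollary}\label{nc}
Let $X$ be a regular $A$-scheme with $\zeta_p\in\mathcal O(X)$ such that $Y$ is a normal crossing divisor. Then $Y$ satisfies {\bf G} and {\bf N} if and only if all $\Gamma_x$ have order prime to $p$. If some $\Gamma_x$ has order divisible by $p$, the Gersten conjecture fails on $X_{\Nis}$ for some $\T(n)$ with $n\geq0$.
\end{corollary}
\begin{proof}
If the orders are prime to $p$, each henselian local ring has a finite \'etale cover of degree prime to $p$ on which the crossings are strict. So {\bf G} and {\bf N} follow from Lemma \ref{snc} by a norm argument.

Suppose that $p$ divides $|\Gamma_x|$. By Theorem \ref{criterion} it suffices to show that {\bf G} fails. After henselising and passing to a finite \'etale cover we may assume that $\Gamma_x=\Z/p$. We then henselise at the generic point of the intersection of the $p$ branches in a free orbit. This gives a ring $R$ of dimension $p$, with residue field $\kappa$, and a cyclic \'etale local extension $R'$ of degree $p$. Its Galois group permutes the $p$ branches transitively, and the intersection of all of them is the closed point.

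Let $y\in Y$ be a point of dimension one. The normalisation $V$ of its closure is a discrete valuation ring; let $\kappa_V$ be its residue field. If $[\kappa_V:\kappa]$ were prime to $p$, then $V\otimes_RR'$ would be a domain. So $y$ would have a unique preimage in $\Spec R'$, which would lie on every branch. This is impossible. Hence $p$ divides $[\kappa_V:\kappa]$, and the last differential $\bigoplus_yk(y)^\times/p\to\Z/p$ in \eqref{quillen} is zero.
\end{proof}

\begin{example}
Let $A=\Z_p[\zeta_p]$ with local parameter $\pi$, and let $N$ be the norm form of its unramified extension of degree $p$. The hypersurface $N(t_1,\dots,t_p)=\pi$ is a semistable family on which the conjecture fails. For $p=2$ it is the surface $x^2+xy+y^2=2$ over $\Z_2$. So for $p=2$ the two-dimensional result of \cite{Sak} has to be understood for nodes with rational branches.

The conjecture also fails on the regular threefold $xy=z^p+\pi$, whose special fiber is normal. Here the local class group of $Y$ is $\Z/p$, so \eqref{quillen} is not exact for $m=1$.
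\end{example}

\begin{example}\label{roots}
We show that Theorem \ref{A} is false for $r=2$ without roots of unity, even in the Nisnevich topology and for smooth $Y$. Let $p$ be odd and $A=\Z_p[\zeta_p]$. Let $R$ be the henselisation of
$$A[x,y,z]/\bigl((1+x)^p-\zeta_p+x^pyz\bigr)$$
at the origin of the special fiber. It is regular of dimension $3$. Its special fiber is defined by $x^p(1+yz)$, so $Y$ is smooth.

Let $K'=K(\zeta_{p^2})$ and let $\gamma$ generate its Galois group over $K$, which has order $p$. The roots $a_0,\dots,a_{p-1}$ of $(1+x)^p-\zeta_p$ are local parameters of $K'$, and $a_\alpha/a_0$ reduces to $1$. With $w=a_0/x$ the equation becomes
$$\prod_\alpha(1-wa_\alpha/a_0)+yz=0.$$
The henselisation $R'$ of this hypersurface at the point $y=z=0$, $w=1$ of the special fiber is the normalisation of $R$ in $U'=U\otimes_KK'$. Its punctured spectrum is regular. Its special fiber $(1-w)^p+yz=0$ is a principal prime divisor with class group $\Z/p$, generated by the restriction of the divisor $y=1-w=0$. Restriction therefore gives a $\gamma$-equivariant surjection $\Pic(U')\to\Z/p$, and $\gamma$ necessarily acts trivially on $\Z/p$.

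The endomorphism $\gamma-(1+p)$ of the torus $\mathrm{Res}_{K'/K}\mathbb G_m$ is an isogeny with cyclic kernel of order $(1+p)^p-1$. The $p$-primary part of the kernel has order $p^2$ and is split by $K'$. So it is $\mu_{p^2}^{\otimes n}$ for some $n$, determined modulo $p$, and we take $n\geq3$. The cokernel of $\gamma-(1+p)$ on $\Pic(U')$ is a torsion group which surjects onto $\Z/p$. Its $p$-primary part is therefore nonzero, and it embeds into $H^2_{\text{\'et}}(U,\mu_{p^2}^{\otimes n})$. By {\bf T3} the latter group is $H^2(R,\T_2(n))$. These classes vanish at the generic point, so $H^2(R,\T_2(n))\to H^2(\operatorname{Frac}R,\T_2(n))$ is not injective.
\end{example}

\begin{thebibliography}{99}\small
\bibitem{AKN} B. Antieau, A. Krause, T. Nikolaus, Prismatic cohomology relative to $\delta$-rings, arXiv:2310.12770.
\bibitem{AMMN} B. Antieau, A. Mathew, M. Morrow, T. Nikolaus, On the Beilinson fiber square, Duke Math. J. 171 (2022).
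\bibitem{BEM} T. Bachmann, E. Elmanto, M. Morrow, $\mathbb A^1$-invariant motivic cohomology of schemes, arXiv:2508.09915.
\bibitem{BL} B. Bhatt, J. Lurie, Absolute prismatic cohomology, arXiv:2201.06120.
\bibitem{BM} B. Bhatt, A. Mathew, Syntomic complexes and $p$-adic \'etale Tate twists, Forum Math. Pi 11 (2023).
\bibitem{BMS} B. Bhatt, M. Morrow, P. Scholze, Topological Hochschild homology and integral $p$-adic Hodge theory, Publ. Math. IH\'ES 129 (2019).
\bibitem{BK} S. Bloch, K. Kato, $p$-adic \'etale cohomology, Publ. Math. IH\'ES 63 (1986).
\bibitem{BO} S. Bloch, A. Ogus, Gersten's conjecture and the homology of schemes, Ann. Sci. \'ENS 7 (1974).
\bibitem{Bo1} T. Bouis, Motivic cohomology of mixed characteristic schemes, arXiv:2412.06635.
\bibitem{Bo2} T. Bouis, Weibel vanishing and the projective bundle formula for mixed characteristic motivic cohomology, arXiv:2507.16501.
\bibitem{CD} X. Chen, H. Ding, Comparison of Lazard ring and diagonal of algebraic cobordism, arXiv:2612.15456.
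\bibitem{CHK} J.-L. Colliot-Th\'el\`ene, R. Hoobler, B. Kahn, The Bloch-Ogus-Gabber theorem, Fields Inst. Commun. 16 (1997).
\bibitem{EVMS} P. Elbaz-Vincent, S. M\"uller-Stach, Milnor $K$-theory of rings, higher Chow groups and applications, Invent. Math. 148 (2002).
\bibitem{EM} E. Elmanto, M. Morrow, Motivic cohomology of equicharacteristic schemes, arXiv:2309.08463.
\bibitem{Fe} N. Feld, Finite-coefficient Gersten injectivity fails in ramified mixed characteristic, arXiv:2608.05005.
\bibitem{Ge} T. Geisser, Motivic cohomology over Dedekind rings, Math. Z. 248 (2004).
\bibitem{GeL} T. Geisser, M. Levine, The $K$-theory of fields in characteristic $p$, Invent. Math. 139 (2000).
\bibitem{GiL} H. Gillet, M. Levine, The relative form of Gersten's conjecture over a discrete valuation ring: the smooth case, J. Pure Appl. Algebra 46 (1987).
\bibitem{GS} M. Gros, N. Suwa, La conjecture de Gersten pour les faisceaux de Hodge-Witt logarithmique, Duke Math. J. 57 (1988).
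\bibitem{Le} M. Levine, Techniques of localization in the theory of algebraic cycles, J. Algebraic Geom. 10 (2001).
\bibitem{Lu} M. L\"uders, The Gersten conjecture for $p$-adic \'etale Tate twists and the $p$-adic cycle class map, arXiv:2403.11853.
\bibitem{LM} M. L\"uders, M. Morrow, Milnor $K$-theory of $p$-adic rings, J. Reine Angew. Math. 796 (2023).
\bibitem{Mo} M. Morrow, Pro cdh-descent for cyclic homology and $K$-theory, J. Inst. Math. Jussieu 15 (2016).
\bibitem{Qu} D. Quillen, Higher algebraic $K$-theory I, Lecture Notes in Math. 341 (1973).
\bibitem{Ro} M. Rost, Chow groups with coefficients, Doc. Math. 1 (1996).
\bibitem{Sak} M. Sakagaito, Gersten-type conjecture for henselian local rings of normal crossing varieties, arXiv:2402.18042.
\bibitem{Sa} K. Sato, $p$-adic \'etale Tate twists and arithmetic duality, Ann. Sci. \'ENS 40 (2007).
\bibitem{Sh} A. Shiho, On logarithmic Hodge-Witt cohomology of regular schemes, J. Math. Sci. Univ. Tokyo 14 (2007).
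\bibitem{Ta} L. Tang, Syntomic cycle classes and prismatic Poincar\'e duality, arXiv:2210.14279.
\bibitem{Th} R. Thomason, Absolute cohomological purity, Bull. Soc. Math. France 112 (1984).
\bibitem{Vo} V. Voevodsky, On motivic cohomology with $\Z/l$-coefficients, Ann. of Math. 174 (2011).
\end{thebibliography}
\end{document}
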